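# Rigidity in dimension four for quasi-Einstein manifolds and expanding solitons with constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Petersen and Wylie proved that a three-dimensional $(\lambda,n+m)$-Einstein manifold with $m>1$ and constant scalar curvature is rigid, and that this fails in dimension four. We prove that it holds in dimension four whenever the warping function has a critical point. The new case is the noncompact one, and we assume no curvature bound and no compactness of the level sets. The same proof shows that every complete four-dimensional expanding gradient Ricci soliton with constant scalar curvature is rigid. We also give non-rigid examples with boundary in every dimension $n\ge5$.

## 1. Introduction

A $(\lambda,n+m)$-Einstein (or quasi-Einstein) manifold is a complete connected Riemannian manifold $(M^n,g)$, possibly with boundary, with a smooth function $w$ such that
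$$\nabla^2w=\frac wm(\operatorname{Ric}-\lambda g),\qquad w>0\text{ in the interior},\qquad w=0\text{ on }\partial M .$$
Throughout, $m>1$ is real. The quantity $\mu=w\Delta w+(m-1)|\nabla w|^2+\lambda w^2$ is constant. For integer $m$ it is the Einstein constant of the fiber of the associated Einstein warped product. The manifold is *rigid* if it is Einstein or its universal cover is a product of Einstein manifolds.

### Known results

Assume that the scalar curvature is constant.

* He, Petersen and Wylie [11] proved rigidity when $n=3$ and when $\lambda=0$. They constructed non-rigid examples with $n=4$, $\lambda<0$ and $\mu=0$.
* For $\lambda>0$ the manifold is compact. Rigidity was proved for $n=4$ by Costa, Ribeiro and Zhou [7], and for $n=5$ by Horácio [14]; see also Z. Cao [1].
* For $\lambda<0$ and $n\geq4$, rigidity was known under further curvature conditions, such as radial flatness or harmonic curvature [11]. Costa, Ribeiro and Santos [6] treated the $T$-flat case and listed the possible scalar curvatures when $\mu<0$. To my knowledge, the case $n=4$, $\mu<0$ was open.

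The situation for gradient Ricci solitons with constant scalar curvature is parallel. Four-dimensional shrinkers are rigid by Fernández-López–García-Río [8] and Cheng–Zhou [4]; for dimension five see [13] and its references. Four-dimensional expanders with $\operatorname{scal}=2\lambda$ were known to satisfy $\operatorname{Ric}\le0$ [8]. They were known to be rigid under additional hypotheses, such as radial flatness [17] or the Kähler condition [12].

### New results

Let $\mathbb H^k(-\kappa)$ denote hyperbolic space of curvature $-\kappa$.

**Theorem A.** *Let $(M^4,g,w)$ be a $(\lambda,4+m)$-Einstein manifold with $m>1$ and constant scalar curvature. If $w$ has a critical point, then $M$ is rigid.*

*If $\lambda<0$ and $w$ is nonconstant, then $w$ has a critical point exactly when $\mu<0$. In that case, after scaling $g$ and $w$, the universal cover is*
$$\mathbb H^4(-1),\qquad \mathbb H^2(-1)\times\mathbb H^2(-m-1),\qquad\text{or}\qquad \mathbb R\times\mathbb H^3(-m/2),$$
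*and $w=\cosh r$, where $r$ is the distance from a point in the first factor.*

The examples of [11] show that the hypothesis on $w$ cannot be dropped.

**Theorem B.** *A complete four-dimensional expanding gradient Ricci soliton with constant scalar curvature is Einstein, or its universal cover is $\mathbb R^2\times\mathbb H^2$ or $\mathbb R\times\mathbb H^3$ up to scale.*

Steady solitons with constant scalar curvature are Ricci-flat [17]. Together with [4, 8], Theorem B therefore shows that **every complete four-dimensional gradient Ricci soliton with constant scalar curvature is rigid.**

As an elementary complement, we show that the five-dimensional theorem of [14] fails for noncompact manifolds with boundary.

**Proposition C.** *For every $n\ge5$ and $m>1$ there is a non-rigid $(\lambda,n+m)$-Einstein manifold with nonempty boundary and constant scalar curvature.*

We do not classify the case $n=4$, $\lambda<0$, $\mu\ge0$. We also do not settle the case $\mu<0$ for $n\ge5$, or the compact case for $n\ge6$.

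### Method

In the essential case, the critical set of the potential is a complete surface $N$. For $\lambda>0$, Horácio [13, 14] showed that $N$ is totally geodesic by integrating a Bochner identity over $N$. For $\lambda<0$, the zeroth-order term of that identity has the wrong sign, and $N$ need not be compact.

We derive a pointwise identity of this kind in complex notation. It shows that the second fundamental form of $N$ has no zeros unless it vanishes identically. If it has no zeros, its logarithmic derivative forces the bottom of the spectrum of $N$ above Cheng's upper bound [3].

The final step, from total geodesy to rigidity, uses the idea of Li, Li, Ou, Qu, Wu and Zhou [16] of examining the first nonzero normal Taylor coefficient. We give a direct proof in our setting.

Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

## 2. Reduction to a single case

If the potential is constant, the metric is Einstein, so assume it is nonconstant. In Theorem A, the case $\lambda=0$ is in [11]. If $\lambda>0$, the universal cover is compact [10, Theorem 4.1] with nonempty boundary [2], and it is rigid by [7, Theorem 3]. Two cases remain.

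**Case (Q): quasi-Einstein with $\lambda<0$.** Put $\rho=(3\lambda-\operatorname{scal})/(m-1)$ and $P=\operatorname{Ric}-\rho g$. By [11, §3],
$$P(\nabla w)=0,\qquad \operatorname{tr}P=3(\lambda-\rho)-m\rho,\qquad |P|^2=(\lambda-\rho)\operatorname{tr}P,$$
$$|\nabla w|^2+\frac{\lambda-\rho}{m}w^2=\frac{\mu}{m-1}.$$
We have $\lambda-\rho<0$. Otherwise $\operatorname{tr}P>3(\lambda-\rho)\ge0$, which contradicts $(\operatorname{tr}P)^2\le3|P|^2$ at a point where $\nabla w\ne0$.

If $\mu>0$, then $w$ has no critical point. If $\mu=0$, then $|\nabla\log w|$ is a positive constant, so there is neither a boundary nor a critical point. So assume $\mu<0$, and scale so that $\lambda-\rho=-m$ and $|\nabla w|^2=w^2-1$. Then $w\geq 1$ and $\partial M=\emptyset$. Define $r\ge0$ by $w=\cosh r$, and set
$$h=w,\quad x=\sinh r,\quad T=\frac{\nabla^2w}{w}=I+\frac Pm,\quad p=-\rho,\quad c=-\lambda=m+p,\quad\varepsilon=1 .$$

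**Case (S): expanding solitons.** Scale so that $\operatorname{Ric}=\nabla^2h-g$. With constant scalar curvature, the standard soliton identities [17] give $|\operatorname{Ric}|^2=-\operatorname{scal}$ and, after adding a constant to $h$, $|\nabla h|^2=2h$. Define $r\geq0$ by $h=r^2/2$, and set
$$x=r,\quad T=\nabla^2h,\quad p=\operatorname{tr}T-1,\quad c=1,\quad\varepsilon=0 .$$

In both cases $g$ and $h$ are real analytic ([10, Proposition 2.4], [15]). Write $x'=dx/dr$ and $Z=\nabla h$. Then
$$\operatorname{Ric}=-cI+(c-\varepsilon p)T,\qquad \operatorname{tr}T=|T|^2=p+1,\qquad \nabla Z=x'T,\qquad TZ=Z. \tag{1}$$
The contracted Bianchi identity gives $\operatorname{div}T=0$.

Let $N=\{r=0\}=\{Z=0\}$. Off $N$, put
$$\nu=\nabla r,\qquad A=T-\nu\otimes\nu,\qquad \tau=x'/x .$$
Then $|\nu|=1$, $Z=x\nu$, $A\nu=0$, and
$$\nabla\nu=\tau A,\qquad\operatorname{tr}A=|A|^2=p,\qquad \tau^2=x^{-2}+\varepsilon,\qquad\tau'+\tau^2=\varepsilon .$$
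The Riccati equation is
$$R(\cdot,\nu)\nu=-\nabla_\nu(\tau A)-\tau^2A^2. \tag{2}$$

**Lemma 1.** *The set $N$ is a nonempty properly embedded submanifold, $r$ is the distance to $N$, and $T|_N$ is the orthogonal projection onto the normal bundle. Moreover $p\in\{0,1,3\}$, and $\nabla T=0$ if $p\neq1$.*

*Proof.* The integral curves of $-\nu$ are unit-speed geodesics, and by completeness they reach $N$ after time $r$. Since $|\nabla r|=1$, no curve to $N$ is shorter.

Differentiating $TZ=Z$ at $N$ gives $T^2=T$ there, so $T|_N$ is a projection of rank $p+1$. Near $N$ write $TM=V\oplus H$, where $V$ and $H$ are the spectral subbundles of $T$ for the eigenvalues near $1$ and near $0$. Then $Z$ is a section of $V$, and it is transverse to the zero section because $\nabla Z=T$ on $N$. Hence $N$ is a submanifold with $TN=H|_N$. Since $Z\not\equiv0$, we have $p\in\{0,1,2,3\}$.

If $p=3$, then $T=I$. If $p=0$, then $A=0$, so $\nu$ and $T$ are parallel on the dense set $M\setminus N$.

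Suppose $p=2$, so that $\dim N=1$. Take unit vectors $Y$ tangent and $\xi$ normal to $N$. Extend $Y$ by parallel transport along the geodesic with initial velocity $\xi$. By (1),
$$2\langle TY,Y\rangle=|T-(I-Y\otimes Y)|^2. \tag{3}$$
Hence $(\nabla_\xi T)(Y,Y)=0$. Also $(\nabla_\xi T)(\xi,\xi)=0$, because $T\nu=\nu$. Since $T|_N$ is a projection, the tangent–tangent and normal–normal blocks of $\nabla_YT$ vanish.

On $N$, the tensor $\nabla T=\nabla^3h$ is totally symmetric because $\nabla h=0$. It follows that $\nabla T=0$ on $N$. Thus $TY=O(r^2)$, and (3) gives $\langle TY,Y\rangle=O(r^4)$. Now (2) gives $\langle R(Y,\xi)\xi,Y\rangle=0$ for every normal $\xi$. This contradicts $\operatorname{Ric}(Y,Y)=-c$. ∎

Sections 3–6 prove the following.

**Proposition 2.** *If $p=1$, then $\nabla T=0$.*

*Proof of Theorems A and B.* By Lemma 1 and Proposition 2, $T$ is a parallel projection of rank $p+1\in\{1,2,4\}$. So the universal cover splits as $M_1^{p+1}\times M_2$, and $h$ is a function on $M_1$.

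On $M_1$, the function $h$ has a critical point and its regular level sets have shape operator $\tau I$. Hence the metric is $dr^2+x^2g_{S^p}$. This is $\mathbb H^{p+1}(-1)$ in case (Q) and $\mathbb R^{p+1}$ in case (S), and is a line if $p=0$. The factor $M_2$ has dimension $0$, $2$ or $3$ and satisfies $\operatorname{Ric}=-cg$. So it is a point or a hyperbolic space of the stated curvature. ∎

## 3. Structure equations

From now on $p=1$. Thus $(c,\varepsilon)=(m+1,1)$ or $(1,0)$.

We work near one component of $N$. Pulling back a tubular neighborhood to the universal cover of this component, we may assume that $N$ is a complete simply connected surface and that the plane bundles $V$ and $H$ are oriented.

Choose local oriented orthonormal frames $E_1,E_2$ of $H$ and $\xi_1,\xi_2$ of $V$ along $N$. Extend them along normal geodesics by parallel transport for the connections induced on $H$ and $V$. The frames are smooth across $N$. Their connection forms
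$$\chi=\langle\nabla E_1,E_2\rangle,\qquad\psi=\langle\nabla\xi_1,\xi_2\rangle$$
vanish on $\nu$. We have $\nu=\cos\theta\,\xi_1+\sin\theta\,\xi_2$, where $\theta$ is constant on normal geodesics. Put $U=-\sin\theta\,\xi_1+\cos\theta\,\xi_2$. A level set $\Sigma$ of $r$ then has $T\Sigma=\mathbb RU\oplus H$.

Identify $H$ with $\mathbb C$ by $E_1=1$, $E_2=i$. Since $\operatorname{tr}A=|A|^2=1$, we can write
$$AU=(1-\delta)U,\qquad Av=\tfrac\delta2v+q\bar v\quad(v\in H),\qquad |q|^2=\delta-\tfrac34\delta^2. \tag{4}$$
The functions $\delta$ and $q$ are components of $T|_H$, so they are smooth across $N$ and vanish on $N$. Let
$$Gv=(1-\delta)v-Av=(1-\tfrac32\delta)v-q\bar v\qquad(v\in H).$$
Define the $H$-valued one-form $\Gamma(W)=(\nabla_WU)^H$, and write
$$\Gamma(\nu)=\Omega,\qquad\Gamma(U)=\kappa,\qquad \Gamma(v)=Bv=(a+i\omega)v+b\bar v\quad(v\in H),$$
with $a$ and $\omega$ real.

A quantity of *weight* $k$ is a section of the complex line bundle $H^{\otimes k}$, which has connection $D=d+ik\chi$. Thus $\delta,a,\omega$ have weight $0$; $\kappa,\Omega$ have weight $1$; and $q,b$ have weight $2$. Put
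$$\partial=\tfrac12(D_{E_1}-iD_{E_2}),\qquad\bar\partial=\tfrac12(D_{E_1}+iD_{E_2}).$$
These operators lower and raise the weight by one, respectively, and $D_v=v\partial+\bar v\bar\partial$ for $v\in H$. A dot denotes $\tau^{-1}\nu=x\partial_x$, applied to components.

**Lemma 3.** *Near $N$ and off $N$, the following equations hold:*
$$(2-3\delta)a=U\delta+2\operatorname{Re}(q\bar b), \tag{5}$$
$$G\kappa=-2\partial q-\bar\partial\delta, \tag{6}$$
$$\operatorname{div}_\Sigma\kappa-2Ua-2a^2+2\omega^2-2|b|^2+c\delta+\tau^2\dot\delta=0, \tag{7}$$
$$\tau^2\dot q+cq+D_Ub=\bar\partial\kappa-2ab-\tfrac12\kappa^2, \tag{8}$$
$$\tau G\Omega=2\partial b-2\bar\partial(a+i\omega)+2i\omega\kappa, \tag{9}$$
$$\dot b+(1-\delta)b+2i\omega q-D_Uq=\tau^{-1}\big(\bar\partial\Omega-\tfrac12\kappa\Omega\big), \tag{10}$$
$$\dot\kappa+A\kappa-2\bar\partial\delta=\tau^{-1}(D_U\Omega+B\Omega), \tag{11}$$
$$d\chi(\nu,U)=\tau\big((2-3\delta)\omega-2\operatorname{Im}(q\bar b)\big)+\operatorname{Im}(\bar\kappa\Omega). \tag{12}$$

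*Proof.* For any vector $W$, the $UU$, $UH$ and $HH$ blocks of $\nabla_WA$ are
$$-W\delta,\qquad G\,\Gamma(W),\qquad D_W(A|_H). \tag{13}$$
The complex-linear part of $GB$ is $(1-\frac32\delta)(a+i\omega)-q\bar b$. The identity $\operatorname{div}T=0$ gives $\operatorname{div}_\Sigma A=0$, whose $U$ and $H$ components are (5) and (6).

For a section $X$ of $H$, the brackets are
$$\begin{aligned}
[X,U]&=BX-D_UX+\langle X,\kappa\rangle U, & [E_1,E_2]&=D_{E_1}E_2-D_{E_2}E_1-2\omega U,\\
[\nu,X]&=D_\nu X-\langle X,\Omega\rangle U-\tau AX, & [\nu,U]&=\Omega-\tau(1-\delta)U .
\end{aligned}\tag{14}$$
Consider $D_{W_1}(\Gamma(W_2))-D_{W_2}(\Gamma(W_1))-\Gamma([W_1,W_2])$. It equals $R^\Sigma(W_1,W_2)U$ when both fields are tangent to the level sets, and it equals $(R(\nu,W_2)U)^H$ when $W_1=\nu$. Hence
$$R^\Sigma(X,U)U=D_X\kappa-(D_UB)X-B^2X-\langle X,\kappa\rangle\kappa, \tag{15}$$
$$R^\Sigma(E_1,E_2)U=2i\bar\partial(a+i\omega)-2i\partial b+2\omega\kappa, \tag{16}$$
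$$(R(\nu,X)U)^H=\tau\dot BX-D_X\Omega+\tau BAX+\langle X,\Omega\rangle\kappa, \tag{17}$$
$$(R(\nu,U)U)^H=\tau\dot\kappa-D_U\Omega-B\Omega+\tau(1-\delta)\kappa. \tag{18}$$

The Gauss equation, (1) and (2) give
$$\operatorname{Ric}^\Sigma=\operatorname{Ric}+\nabla_\nu(\tau A)+\tau^2A=c(A-I)+\tau\nabla_\nu A\qquad\text{on }T\Sigma .$$
The trace of (15) is $\operatorname{Ric}^\Sigma(U,U)$. Since $\operatorname{div}_\Sigma\kappa=2\operatorname{Re}\partial\kappa-|\kappa|^2$, this gives (7). As $\dim\Sigma=3$, the $HH$ block of $\operatorname{Ric}^\Sigma$ differs from (15) by a multiple of the identity. Comparing antilinear parts gives (8). The $H$ component of $\operatorname{Ric}^\Sigma(U)$ is $iR^\Sigma(E_1,E_2)U$, so (16) gives (9).

For $W_1,W_2$ tangent to $\Sigma$, the Codazzi equation is
$$R(W_1,W_2)\nu=\tau\big((\nabla_{W_1}A)W_2-(\nabla_{W_2}A)W_1\big).$$
By (13), for $Y\in H$,
$$R(U,Y)\nu=\tau\big(D_U(A|_H)Y-GBY+\langle G\kappa+2\bar\partial\delta,Y\rangle U\big).$$
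Now use the symmetry $\langle R(\nu,W)U,Y\rangle=\langle R(U,Y)\nu,W\rangle$. For $W=U$, equation (18) gives (11). For $W=X\in H$, equation (17) gives
$$\big(\dot B+BA+B^{t}G-D_U(A|_H)\big)X=\tau^{-1}\big(D_X\Omega-\langle X,\Omega\rangle\kappa\big).$$
On $H$ we have $BA+B^tG=2i\omega A+(1-\delta)B^t$, so the antilinear part is (10).

Finally, differentiating the definition of $\chi$ gives
$$d\chi(\nu,U)=\langle R(\nu,U)E_1,E_2\rangle+\operatorname{Im}(\bar\kappa\Omega).$$
The curvature term equals $\langle R(E_1,E_2)\nu,U\rangle=\tau(\langle GBE_1,E_2\rangle-\langle GBE_2,E_1\rangle)$. This gives (12). ∎

## 4. A pointwise identity on $N$

### Polar coordinates

Let $\pi$ be the normal projection to $N$, and use coordinates $(y,\theta,x)$ with $y=\pi(\cdot)$. Write $\zeta=e^{i\theta}$, and let $\operatorname{av}$ denote the average over $\theta$. The symbol $O(x^j)$ means $x^j$ times a function, vector field or first-order operator that is smooth in these coordinates up to $x=0$. For a function $u$, we write $u_j(y,\theta)$ for its Taylor coefficient of $x^j$.

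The functions $a,\omega,b,\kappa,\Omega$ are smooth up to $x=0$, because $(\nabla_WU)^H$ is tensorial in $U\in V$. The vector fields $E_1$, $E_2$ and $xU$ are smooth across $N$ and tangent to $N$; note that $xU$ is the rotation of $Z$ through a right angle in $V$. These fields are therefore smooth in polar coordinates, and $xU=\partial_\theta$ at $x=0$. They annihilate $x$, so $\partial$, $\bar\partial$ and $xD_U$ preserve the class $O(x^j)$.

We have $q=O(x)$, so (4), (6) and (9) give
$$\delta=O(x^2),\qquad\kappa=O(x),\qquad\Omega=O(x).$$

Letting the dot act on coordinate components of vector fields, we obtain from (14) and $\chi(\nu)=0$ that
$$(xU)^{\boldsymbol\cdot}=\delta\,xU+x\tau^{-1}\Omega,\qquad \dot E_k=-AE_k-\tau^{-1}\langle E_k,\Omega\rangle U,\qquad \nu(\chi(\partial_\theta))=d\chi(\nu,\partial_\theta). \tag{19}$$
Also $\chi(\partial_\theta)=0$ at $x=0$.

Computing $\langle\nabla\nu,U\rangle$ in two ways gives $d\theta+\psi=\tau(1-\delta)U^\flat$. Therefore
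$$E_k\theta=-\psi(E_k),\qquad d\psi(E_1,E_2)=2\tau(1-\delta)\omega. \tag{20}$$
In particular $\omega=O(x)$, and $2\omega_1=d\psi(E_1,E_2)|_N$.

The level sets have mean curvature $x'/x$, so their volume form is $x\,d\theta\,d\mathrm{vol}_N$. Consequently
$$\operatorname{av}(\operatorname{div}_\Sigma\kappa)=\operatorname{div}_N\operatorname{av}(\pi_*\kappa). \tag{21}$$

### Leading terms

Since $q$ is smooth across $N$, we have $q_1=f\zeta+\tilde f\bar\zeta$, where $f$ and $\tilde f$ are analytic sections of line bundles on $N$.

The tensor $(I-T)|_V=\delta\,U\otimes U$ is smooth across $N$, and its antilinear part is $-\frac12\delta\zeta^2$. Hence $\delta_2\zeta^2=|q_1|^2\zeta^2$ is a trigonometric polynomial of degree at most two. The vanishing of its $\zeta^4$ coefficient says $|f||\tilde f|=0$. By analyticity, one of the two sections vanishes identically. After reversing the orientation of $V$ if necessary,
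$$q_1=f\zeta,\qquad\delta_2=s:=|f|^2 .$$

Here $f$ is a section of $L=(H^{\otimes2}\otimes V^{-1})|_N$, with connection $D=d+i(2\chi-\psi)$. By (20), at $x=0$ we have $D_{E_k}(f\zeta)=\zeta D_{E_k}f$, and likewise with $\partial f$ in place of $f$. The leading terms of (10), (6), (9) and (5), in that order, give
$$b_0=if\zeta,\qquad\kappa_1=-2\zeta\,\partial f,\qquad\Omega_1=2i\zeta\,\partial f,\qquad a=O(x^2). \tag{22}$$
Define the function $F=d\chi(\xi_1,\xi_2)|_N$. Since $q_1\bar b_0=-is$, equation (12) gives
$$F=2\omega_1+2s. \tag{23}$$

Integrating (19) gives $xU=(1+\frac s2x^2)\partial_\theta+O(x^3)$ and $\chi(\partial_\theta)=\frac12Fx^2+O(x^3)$. Hence, on quantities of weight $k$,
$$xD_U=\big(1+\tfrac s2x^2\big)\partial_\theta+\tfrac{ik}2Fx^2+O(x^3). \tag{24}$$
The second equation of (19) also gives
$$\pi_*v=v-xq_1\bar v+O(x^2)\qquad(v\in H). \tag{25}$$

**Proposition 4.** *The Gauss curvature of $N$ is $K=s-c$. On $N$, with $\Delta$ the connection Laplacian,*
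$$4\bar\partial\partial f=\Delta f+(2c-F)f,\qquad4\partial\bar\partial f=\Delta f-(2c-F)f, \tag{26}$$
$$\tfrac34\Delta s+7|\partial f|^2-|\bar\partial f|^2+\tfrac12F^2+\tfrac92s^2+2\operatorname{av}|q_2|^2=\tfrac12(c+\varepsilon)s. \tag{27}$$

*Proof.* **Curvature.** The trace of (2) over $H$ is
$$-(\tau\delta)'-\tau^2\big(\tfrac12\delta^2+2|q|^2\big),$$
which tends to $-3s$ along every normal geodesic. Since $\operatorname{Ric}=-cI$ on $TN$, the ambient sectional curvature of $TN$ is $3s-c$. The shape operator of $N$ in a unit normal direction is $\lim\tau A|_H$, that is, $v\mapsto q_1\bar v$. Its determinant is $-s$. The Gauss equation gives $K=3s-c-2s=s-c$.

By (20) and (23), the curvature of $L$ on $(E_1,E_2)$ is
$$i(2d\chi-d\psi)(E_1,E_2)=i(-2K-2\omega_1)=i(2c-F).$$
The Ricci identity now gives (26).

We obtain (27) from the averaged $x^2$ coefficient of (7). Put $\ell=\bar\partial\partial f$ and $\eta=\operatorname{av}|q_2|^2$.

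**The coefficients of $q$ and $b$.** The $x$ coefficient of (10) and the constant coefficient of (8) give
$$2b_1=\partial_\theta q_2,\qquad 2q_2=-\partial_\theta b_1 .$$
Integration by parts in $\theta$ then gives $\operatorname{av}|b_1|^2=\eta$.

By (22)–(24), the $x^2$ coefficient of (10) and the $x$ coefficient of (8) are
$$3b_2-\partial_\theta q_3=i\big[(s-2\omega_1+\tfrac s2+F)f+2\ell\big]\zeta=i\big[\tfrac72sf+2\ell\big]\zeta,$$
$$3q_3+\partial_\theta b_2=\big[(\tfrac s2+F-c-\varepsilon)f-2\ell\big]\zeta .$$
Let $\gamma$ and $i\beta$ be the Fourier coefficients of $\zeta$ in $q_3$ and $b_2$. Then
$$3\beta-\gamma=\tfrac72sf+2\ell,\qquad3\gamma-\beta=(\tfrac s2+F-c-\varepsilon)f-2\ell .$$
Taking $\frac52$ times the second equation minus $\frac12$ times the first, we get
$$8\gamma-4\beta=\big(\tfrac52(F-c-\varepsilon)-\tfrac s2\big)f-6\ell. \tag{28}$$
Also, by (4) and (22),
$$\operatorname{av}\delta_4=2\operatorname{Re}(\gamma\bar f)+\eta+\tfrac34s^2,\qquad\operatorname{av}(|b|^2)_2=2\operatorname{Re}(\beta\bar f)+\eta. \tag{29}$$

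**The divergence term.** The $x^2$ coefficient of (11) is
$$2\kappa_2+q_1\bar\kappa_1-2\bar\partial s=\partial_\theta\Omega_2+b_0\bar\Omega_1 .$$
By (22), $b_0\bar\Omega_1=-q_1\bar\kappa_1=2f\overline{\partial f}$. Hence $\operatorname{av}\kappa_2=\bar\partial s+2f\overline{\partial f}$, and (25) gives
$$\operatorname{av}(\pi_*\kappa)_2=\bar\partial s+4f\overline{\partial f}.$$
On $N$ we have $\operatorname{div}W=2\operatorname{Re}\partial W$ for a vector field $W$. So (21) yields
$$\operatorname{av}(\operatorname{div}_\Sigma\kappa)_2=\tfrac12\Delta s+8|\partial f|^2+8\operatorname{Re}(\ell\bar f). \tag{30}$$

**Conclusion.** Since $a=O(x^2)$, equation (24) gives $\operatorname{av}(Ua)=O(x^3)$. By (29), the averaged $x^2$ coefficient of (7) is therefore
$$\operatorname{av}(\operatorname{div}_\Sigma\kappa)_2+2\omega_1^2+\operatorname{Re}\big((8\gamma-4\beta)\bar f\big)+2\eta+3s^2+(c+2\varepsilon)s=0 .$$
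Substituting (23), (28) and (30) gives
$$\tfrac12\Delta s+8|\partial f|^2+2\operatorname{Re}(\ell\bar f)+\tfrac12F^2+\tfrac12Fs+\tfrac92s^2+2\eta=\tfrac12(3c+\varepsilon)s .$$
Finally, (26) and $|Df|^2=2|\partial f|^2+2|\bar\partial f|^2$ give
$$2\operatorname{Re}(\ell\bar f)=\tfrac14\Delta s-|\partial f|^2-|\bar\partial f|^2+(c-\tfrac12F)s .$$
Combining the last two equations proves (27). ∎

## 5. The surface $N$ is totally geodesic

**Proposition 5.** *The section $f$ vanishes identically.*

*Proof.* Suppose not. On $\{f\ne0\}$ define
$$X=\frac{\bar\partial f}{f},\qquad Y=\overline{\Big(\frac{\partial f}{f}\Big)} .$$
Both have weight one, so they are vector fields on this open subset of $N$. They satisfy $X+Y=\nabla\log|f|$. By (26),
$$\operatorname{div}(X-Y)=2\operatorname{Re}\frac{\partial\bar\partial f-\bar\partial\partial f}{f}=F-2c. \tag{31}$$
Since $\Delta s/s=2\operatorname{div}(X+Y)+4|X+Y|^2$, dividing (27) by $s$ gives
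$$\tfrac32\operatorname{div}(X+Y)+Q+\frac{F^2+9s^2}{2s}\le\frac{c+\varepsilon}2, \tag{32}$$
where $Q=2|X|^2+6\langle X,Y\rangle+10|Y|^2$. We use the two decompositions
$$Q=\tfrac{11}6|X+Y|^2+\tfrac16|X+7Y|^2=\tfrac{11}{10}|X|^2+\tfrac1{10}|3X+10Y|^2. \tag{33}$$

**Step 1: $f$ has no zeros.** Let $u=|f|^{11/9}$. On $\{f\neq0\}$, (32) and the first decomposition give
$$\frac{\Delta u}{u}=\frac{22}{27}\Big(\tfrac32\operatorname{div}(X+Y)+\tfrac{11}6|X+Y|^2\Big)\le\frac{11}{27}(c+\varepsilon).$$
If $f$ had a zero, there would be a small open geodesic disc in $\{f\ne0\}$ with a zero $y_0$ on its boundary. By Hopf's boundary lemma [9, Lemma 3.4], $u$ would grow at least linearly along the inward normal at $y_0$. But $f$ is smooth, so $u\le C\operatorname{dist}(\cdot,y_0)^{11/9}$ near $y_0$. This is a contradiction.

**Step 2: a spectral contradiction.** By Step 1, $X$ is smooth on all of $N$. Add $\frac32$ times (31) to (32). Using $F^2-3Fs+9s^2\ge0$ and the second decomposition in (33), we obtain
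$$3\operatorname{div}X+\tfrac{11}{10}|X|^2\le-\frac{5c-\varepsilon}2 .$$
For every $\varphi\in C_c^\infty(N)$ it follows that
$$\frac{5c-\varepsilon}2\int_N\varphi^2\le\int_N\Big(6\varphi\langle\nabla\varphi,X\rangle-\tfrac{11}{10}\varphi^2|X|^2\Big)\le\frac{90}{11}\int_N|\nabla\varphi|^2 .$$

The surface $N$ is complete and has $K=s-c\ge-c$. Cheng's comparison theorem [3] therefore gives
$$\inf_{0\ne\varphi\in C_c^\infty(N)}\frac{\int_N|\nabla\varphi|^2}{\int_N\varphi^2}\le\frac c4 .$$
Hence $\frac12(5c-\varepsilon)\le\frac{45}{22}c$, that is, $10c\le11\varepsilon$. This is false both for $(c,\varepsilon)=(m+1,1)$ and for $(c,\varepsilon)=(1,0)$. ∎

## 6. Proof of Proposition 2

We show by induction that, for every $j\ge2$,
$$q=O(x^j),\qquad B=O(x^{j-1}). \tag{34}$$
For $j=2$ this follows from $f=0$, (22) and $\omega=O(x)$.

Assume (34) for some $j\geq 2$. Equations (4), (5), (6) and (9) give
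$$\delta=O(x^{2j}),\qquad a=O(x^{2j-1}),\qquad\kappa=O(x^j),\qquad\Omega=O(x^j).$$
By (12), $d\chi(\nu,U)=O(x^{j-2})$. Integrating (19) gives $xU=\partial_\theta+O(x^{j+1})$, and then $\chi(\partial_\theta)=O(x^j)$. Together with the second equation of (19), this yields
$$xD_U=\partial_\theta+O(x^j),\qquad\pi_*|_H=I+O(x^j).$$

Averaging (11) now gives $\operatorname{av}\dot\kappa=O(x^{2j})$. Since $\kappa_0=0$, both $\operatorname{av}\kappa$ and $\operatorname{av}(\pi_*\kappa)$ are $O(x^{2j})$. Using (21) for the first estimate, we conclude that
$$\operatorname{av}(\operatorname{div}_\Sigma\kappa)=O(x^{2j}),\qquad \operatorname{av}(Ua)=O(x^{3j-2}).$$

The lowest-order terms of (10) and (8) are
$$jb_{j-1}=\partial_\theta q_j,\qquad jq_j=-\partial_\theta b_{j-1}.$$
Integration by parts gives $\operatorname{av}|b_{j-1}|^2=\operatorname{av}|q_j|^2$. Since $\delta_{2j}=|q_j|^2$, the averaged $x^{2j-2}$ coefficient of (7) is
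$$2\operatorname{av}(\omega_{j-1}^2)+2(j-1)\operatorname{av}|q_j|^2=0 .$$
Thus $\omega_{j-1}=q_j=b_{j-1}=0$, which proves (34) for $j+1$.

So $q,\delta,B,\kappa,\Omega$ vanish to infinite order at $x=0$. They are analytic along each normal geodesic, hence they vanish near $N$. There $T$ is the orthogonal projection onto $V$, and $(\nabla\nu)^H=(\nabla U)^H=0$, so $V$ is parallel. Hence $\nabla T=0$ on an open set, and by analyticity on all of $M$. ∎

This completes the proofs of Theorems A and B.

## 7. Proof of Proposition C

Let $k=n-2\ge3$. Choose Kasner exponents $\alpha_1,\dots,\alpha_k$, meaning $\sum\alpha_j=\sum\alpha_j^2=1$, which do not all lie in $\{0,1\}$. One choice is $(\frac23,\frac23,-\frac13,0,\dots,0)$. Put
$$\beta_j=(1-\alpha_j)\sqrt{\frac{m+1}{k-1}},\qquad\phi_j=\alpha_j\log\cosh r+\beta_jt .$$
Then
$$\sum_j\alpha_j\beta_j=0,\qquad\sum_j\beta_j^2=m+1,\qquad \beta_j\sum_l\beta_l=(m+1)(1-\alpha_j).$$
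On $[0,\infty)\times\mathbb R\times\mathbb R^k$ take
$$g=dr^2+dt^2+\sum_je^{2\phi_j}dy_j^2,\qquad w=\sinh r,\qquad\lambda=-(m+1).$$
This is a multiply warped product with complete base and fibers, so it is complete.

With derivatives taken on the flat $(r,t)$ half-plane, the Ricci tensor on the base is
$$-\sum_j(\nabla^2\phi_j+d\phi_j\otimes d\phi_j)=-dr^2-(m+1)\,dt^2 .$$
Each $\partial_{y_j}$ is a Ricci eigenvector, with eigenvalue
$$-\Delta\phi_j-\sum_l\langle\nabla\phi_j,\nabla\phi_l\rangle=-\alpha_j-(m+1)(1-\alpha_j)=\lambda+m\alpha_j .$$
In the corresponding orthonormal frame, $\nabla^2w/w=\operatorname{diag}(1,0,\alpha_1,\dots,\alpha_k)$. Hence $\operatorname{Ric}=\lambda g+m\nabla^2w/w$, and the scalar curvature is the constant $n\lambda+2m$.

The Ricci tensor has at least three distinct eigenvalues, whereas a rigid $(\lambda,n+m)$-Einstein manifold has at most two [11, §2]. So the manifold is not rigid. ∎
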